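\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,fullpage}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cD}{{\cal D}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\one}{{\bf 1}}
\newcommand{\bl}{{\bf l}}
\newcommand{\bk}{{\bf k}}
\newcommand{\be}{{\bf e}}
\newcommand{\bb}{{\bf b}}
\newcommand{\hc}{\mathrm{h.c.}}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}

\title{One energy measurement on a translation invariant chain of qutrits can decide any problem in BQP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Janzing, Wocjan, and Zhang showed that a single energy measurement of inverse polynomial accuracy, applied to a basis state of a translation invariant chain of $56$-level particles, can decide any problem in PromiseBQP. We prove that {\it three} levels suffice. Our nearest-neighbor interaction is fixed, has rank two, and describes two species of particles that drift in opposite directions without overtaking. The measurement succeeds with probability above $0.99$ times its reliability. The same interaction gives a universal Hamiltonian cellular automaton with three states per cell, where the smallest one known to us had ten. Our initial states have bounded energy variance, and for such states two levels do not suffice unless PromiseBQP has classical circuits of polynomial size.
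\end{abstract}

\section{Introduction}

The energy of a spin chain is a sum of local terms, so its mean value is easy to estimate. Sampling from its distribution is a different matter, because the terms do not commute. Janzing, Wocjan, and Zhang \cite{JWZ} proved that this task can be as hard as quantum computation. They constructed a fixed nearest-neighbor interaction such that one energy measurement of a suitable basis state reveals the output of a given quantum circuit. Their particles have $56$ levels, which hold data, gate symbols, and control signals. This leaves open whether the hardness persists for chains as simple as those studied in many-body physics.

Later work reduced the number of levels for a related task, in which a basis state evolves for some time and a few sites are then read out. Vollbrecht and Cirac \cite{VC} used $30$ levels. Nagaj and Wocjan \cite{NW} reached $10$ and asked whether one can go lower while keeping translation invariance. Without that symmetry, $8$ levels suffice \cite{CL}, and $5$ if three-site interactions are allowed \cite{WL}. Energy measurements for other families of Hamiltonians were studied in \cite{NBG}. Very recently the ground energy problem was shown to be QMA-complete on a line of qubits \cite{GKR}, with the instance encoded in site-dependent fields. For a fixed translation invariant nearest-neighbor interaction, we know of no bound below $56$ for energy measurements and none below $10$ for time evolution.

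We improve on these results in three respects. First, a single energy measurement on a chain of {\it qutrits} decides any problem in PromiseBQP (Theorem~\ref{main}). The interaction has one parameter, the strength of a drift, and the result holds for every rational value at which the drift is nonzero. Second, time evolution under this interaction is universal (Theorem~\ref{dyn}), which answers the question of \cite{NW}. Third, three levels are optimal among all constructions whose initial states have bounded energy variance, unless PromiseBQP has small classical circuits (Proposition~\ref{qubits}). Both our construction and that of \cite{JWZ} are of this kind.

There are two costs. Our polynomial overheads have much higher degree than those of \cite{JWZ}. Also, with a small constant probability the outcome is recognizably inconclusive. This constant depends only on the drift and can be made as small as desired.

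Three levels leave no room for gate symbols, so the construction works differently from a conventional automaton. Since the particles cannot overtake, their order is conserved. It forms a programmable landscape in which the holes move. We choose a landscape of wells separated by barriers. At low energies it acts as a chain of oscillators with adjustable couplings and one weak nonlinearity. We choose the normal frequencies so that the nonlinearity makes only certain transitions resonant: one energetic quantum, the clock, emits and absorbs low-frequency quanta, the data. These transitions form a graph whose approximate null vectors reveal the output of the circuit.

Several ingredients have precedents. The conserved order is familiar from the $t$-$J_z$ chain \cite{Frag}, and the holes form a zero-range process \cite{Spitzer}. Describing wells by masses and barriers by resistances is standard in the theory of metastability \cite{BEGK}. Blocks with one ground state per particle number also appear in \cite{GKR}. That a single interacting region in a free system can be universal was shown in \cite{PS,Aru,Imp}. The closest of these to our oscillator step is \cite{Imp}, where data bosons are also split off a clock boson by three-wave mixing. There the impurity and the bath are designed for the purpose, whereas we have to extract both from one given interaction and a basis state. Reading an answer from null vectors follows \cite{FGG,RS}.

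\section{Measurements of finite accuracy}

A Hamiltonian $H$ and a state $\psi$ define a {\it spectral measure}. It assigns to an interval the squared norm of the component of $\psi$ with energies in that interval. We use the notion of accuracy introduced in \cite{JWZ}.

\begin{Definition}[Accuracy]\label{acc}
A procedure measures $H$ with maximal error $\delta$ and reliability $1-\epsilon$ if, for all states and all intervals $[a,b]$, it returns a value in $[a-\delta,b+\delta]$ with probability at least $1-\epsilon$ times the spectral measure of $[a,b]$.
\end{Definition}

Nothing is required of the state after the measurement. If several enlarged intervals are disjoint, their lower bounds add. For a local Hamiltonian on $m$ sites, phase estimation realizes such a measurement in time $poly(m,1/\delta,1/\epsilon)$; see \cite{JWZ}. Our concern is the converse reduction.

\section{Quantum computation as an energy measurement on qutrits}

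A promise problem consists of disjoint sets of YES-instances and NO-instances. It belongs to PromiseBQP if a uniform family of polynomial-size quantum circuits answers each such instance correctly with probability at least $2/3$.

Each site of our chain has the basis states $|{+}\>$ and $|{-}\>$, called {\it letters}, and $|\circ\>$, called a {\it hole}. Fix a rational number $q>1$ and define
\begin{equation}\label{ham}
h:=\sum_{s=\pm1}|\eta_s\>\<\eta_s|\,,\qquad
|\eta_s\>:=q^{s/2}\,|{\circ},s\>-q^{-s/2}\,|s,{\circ}\>\,,\qquad
H^{(m)}:=\sum_{i=1}^{m-1}h_{i,i+1}\,.
\end{equation}
This Hamiltonian is frustration-free and has no positive off-diagonal entries. Up to a diagonal similarity transformation and a sign, it generates an exclusion process in which the two letters drift in opposite directions. Put
\[
\gamma:=(1-q^{-2})\prod_{i\ge1}(1-q^{-2i})\,.
\]
Then $\gamma>0$ and $\gamma\ge 1-2/(q^2-1)$. In particular, $\gamma>0.99$ for $q=15$.

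\begin{Theorem}\label{main}
Fix a rational $q>1$ and a problem in PromiseBQP. Given an instance ${\bf x}$ and an integer $n\ge|{\bf x}|$, one can compute classically in time $poly(n)$ a length $m$, a basis state $\psi\in(\C^3)^{\otimes m}$ of energy variance $2$, and rational numbers $E$, $E'$, $\delta$ with $\delta\ge1/poly(m)$ and $E+2\delta<E'$, such that the following holds.

Measure $H^{(m)}$ once in the state $\psi$ with maximal error $\delta$ and reliability $1-\epsilon$. Answer NO if the outcome lies in $[E-2\delta,E+2\delta]$, give no answer if it is at least $E'$, and answer YES otherwise. Then
\[
\Pr(\mbox{correct answer})\ge(\gamma-1/n)(1-\epsilon)\,,\qquad
\Pr(\mbox{wrong answer})\le\epsilon+1/n\,.
\]
\end{Theorem}

Section~\ref{sec:graph} derives the theorem from a simulation statement, Lemma~\ref{sim}, which is proved in Section~\ref{sec:state}. Throughout, constants may depend on $q$. It suffices to treat large $n$ and to obtain errors $O(1/n)$, since we may replace $n$ by a constant multiple.

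Toffoli and Hadamard gates are universal \cite{Shi}. We pair each Hadamard gate with a second one on a spare qubit and amplify the success probability. We may thus assume a circuit $U_T\cdots U_1$ on an even number $w\ge\max(n,4)$ of qubits, with $T,w\le poly(n)$, that has the following properties. Each $U_t$ acts on at most three qubits, and $2U_t$ has integer entries. On a basis state $|\bb_{\rm in}\>$ computed from ${\bf x}$, the circuit errs with probability at most $4^{-n}$. We write $\Pi$ for the projection onto the output NO.

\section{A graph whose spectrum reveals the answer}\label{sec:graph}

Let $\cP$ be a finite set of {\it modes} with positive integer frequencies $\nu_p$, and let $S$ be a finite set of nonnegative integers containing $0$. Consider the multisets $\mu$ of modes whose total frequency $\nu(\mu)$ lies in $S$. Join two of them if they differ by one element, and let $G$ be the connected component of the empty set. Finally, attach a new vertex $*$ to $\emptyset$ by an edge of weight $\lambda$. The resulting graph is bipartite, with adjacency matrix
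\[
A_\lambda:=A_G+\lambda\big(|{*}\>\<\emptyset|+|\emptyset\>\<{*}|\big)\,.
\]
Graphs of this form are what energy conservation will give us: $S$ lists the amounts of energy that the clock is able to give away.

\begin{Lemma}\label{graph}
In time $poly(n)$ one can compute $\cP$, the $\nu_p$, $S$, and an integer $C\le poly(n)$ with the following properties.
\begin{enumerate}
\item The $\nu_p$ and the elements of $S$ are at most some $\nu_{\max}\le poly(n)$. The $\nu_p$ are distinct, and $\nu_p\ne\nu_{p'}+\nu_{p''}$ for all $p,p',p''$.
\item Every vertex of $G$ consists of at most $2w+3$ modes, without repetitions.
\item For a YES-instance and $0<\lambda\le1$, there is a vector $\chi$ with $\|\chi\|\le C/\lambda$ and $\|A_\lambda\chi-|{*}\>\|\le2^{-n}/\lambda$.
\item For a NO-instance and $0<\lambda\le1$, there is a vector $\chi$ with $\|\chi-|{*}\>\|\le\lambda C$ and $\|A_\lambda\chi\|\le2^{1-n}$.
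\end{enumerate}
\end{Lemma}

\noindent{\bf Proof:}
{\it A linear system.} For $x=(x_\emptyset,x_0,\dots,x_T)$ with $x_\emptyset\in\C$ and $x_t\in\C^{2^w}$, define
\[
(\Lambda x)_0=2x_0-x_\emptyset|\bb_{\rm in}\>\,,\quad
(\Lambda x)_t=2x_t-2U_tx_{t-1}\ \ (1\le t\le T)\,,\quad
(\Lambda x)_{T+1}=-2\Pi x_T\,.
\]
Let $\varphi_t:=U_t\cdots U_1|\bb_{\rm in}\>$. Direct substitution gives
\begin{align}
\mbox{YES:}\quad&\|\Lambda x\|=2\|\Pi\varphi_T\|\le2^{1-n}&&\mbox{for }x=(2,\varphi_0,\dots,\varphi_T)\,,\label{yes}\\
\mbox{NO:}\quad&\|\Lambda^\dagger y+|\emptyset\>\|=2\|(\one-\Pi)\varphi_T\|\le2^{1-n}&&\mbox{for }y=(\varphi_0,\dots,\varphi_T,\varphi_T)\,.\label{no}
\end{align}
Each of the blocks $2\cdot\one$, $-2U_t$, and $-2\Pi$ is a sum of at most $16$ terms $\pm|{\bf c}'\>\<{\bf c}|_I\otimes\one$, where $I$ is a set of at most three qubits. We will turn each term into a family of paths.

\medskip\noindent{\it Modes and labels.} For each qubit $i$ and each bit $c$ we take two modes $p_{ic}$ and $p'_{ic}$. Register $i$ has five states: the empty state, the states $\{p_{ic}\}$, and the {\it full} states $\{p_{ic},p'_{ic}\}$, which hold the bit $c$. To {\it erase} $c$ means to remove $p'_{ic}$ and then $p_{ic}$. To {\it write} $c$ is the reverse. All further modes are called {\it tags}.

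For now we replace frequencies by {\it labels} in the free abelian group generated by the tags and by symbols $d_{i0},d_{i1},d_i$. A tag is its own label, $p_{ic}$ has label $d_{ic}$, and $p'_{ic}$ has label $d_i-d_{ic}$. Labels add over a multiset. The label of a full register therefore does not depend on the bit it holds.

The coordinates of $\Lambda$ correspond to configurations that we call {\it nodes}. The coordinate $x_\emptyset$ is the empty set. Entry $\bb$ of $x_t$ has the tags $\{\alpha_t,\alpha_t'\}$ and full registers holding $\bb$. Entry $\bb$ of $(\Lambda x)_t$ has the tag $\{\beta_t\}$ and full registers holding $\bb$.

\medskip\noindent{\it Routes.} Consider a term $\pm|{\bf c}'\>\<{\bf c}|_I\otimes\one$ leading from the nodes with tags $\{\alpha,\alpha'\}$ to those with tag $\{\beta\}$. It receives private tags $e,e',e''$ and the route
\begin{align*}
&\{\alpha,\alpha'\}\to\{\alpha,\alpha',e\}\to\{\alpha,e\}\ [\mbox{erase }{\bf c}]\to\{e\}\to\{e,e'\}\to\{e'\}\\
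&\qquad\big(\to\{e',e''\}\to\{e''\}\big)\ [\mbox{write }{\bf c}']\to\{f,\beta\}\to\{\beta\}\,.
\end{align*}
Arrows change one tag. Square brackets treat the registers in $I$ one after another, while the other registers stay full. For a plus sign we include the two steps in parentheses and put $f=e''$. For a minus sign we omit them and put $f=e'$. The term $-x_\emptyset|\bb_{\rm in}\>$ receives a private tag $e_0$ and the route
\[
\emptyset\to\{e_0\}\ [\mbox{write }\bb_{\rm in}]\to\{e_0,\beta_0\}\to\{\beta_0\}\,.
\]
The three lengths are $4|I|+9$, $4|I|+7$, and $2w+3$. In each case the length has the form $2r+1$, and $(-1)^r$ is the sign of the term.

Call a label {\it allowed} if it occurs on a route. There are $poly(n)$ such labels. Call a configuration {\it admissible} if its label is allowed and each register is in one of its five states. We claim that adding or removing one mode in an admissible configuration gives an allowed label only if the move is a forward or backward step of a route.

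A register move other than a step of erasing or writing gives that register a label outside $\{0,d_{i0},d_{i1},d_i\}$. Moreover, a tag set occurs with several register labels only within one square bracket. There the number of modes is strictly monotone, so only consecutive labels can be joined. As for tag moves, two of the listed tag sets that differ by one element are consecutive on a route, unless one of them is empty. Consecutive tag sets share exactly one register label. The empty tag set occurs only with all registers empty, and since $w\ge4$, the only singleton that does so is $\{e_0\}$. This proves the claim.

The admissible configurations thus form internally disjoint paths attached to the nodes. If we enter a route from either end with the required bits in the registers, we reach a node at the other end. With other bits, we reach a dead end after an {\it even} number of steps.

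\medskip\noindent{\it Frequencies.} Identify modes with their labels. List the nonzero group elements of the forms $p-p'$, $p-p'-p''$, and $\ell\pm p-\ell'$, where $\ell,\ell'$ are allowed labels. Let $R\le poly(n)$ be their number. Assign integers to the generators one at a time, from $[R+2,2R+2]$ for the $d_i$ and from $[1,R+1]$ for the others. Each listed element forbids at most one value of the last generator occurring in it. So we obtain a homomorphism $\nu$ to $\Z$ that is positive on modes and vanishes on no listed element. Let $S$ be the image of the allowed labels. Then $G$ is the component of $\emptyset$ in the graph of admissible configurations, which proves 1 and 2.

\medskip\noindent{\it The vectors $\chi$.} Extend $x$ to a vector $\bar x$ on all admissible configurations: along each path leaving a node of $x$, put $(-1)^r$ times the value of that node at distance $2r$, and put zero everywhere else. The adjacency matrix maps $\bar x$ to $\Lambda x$. Indeed, contributions cancel inside the paths, dead ends of even length leave nothing over, and complete paths deliver the correct sign. In the same way, the extension $\bar y$ of $y$ is mapped to $\Lambda^\dagger y$. These identities survive restriction to the component $G$.

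Each node meets $O(1)$ paths of length $O(w)$. The vectors in (\ref{yes}) and (\ref{no}) therefore have extensions of norm at most some $C=O(\sqrt{wT})$. Now $\chi=\bar x/(2\lambda)$ proves 3, and $\chi=|{*}\>+\lambda\bar y$ proves 4.\hfill$\square$

\medskip
The next lemma says that the qutrit chain reproduces $A_\lambda$ in a narrow energy window. We abbreviate $H=H^{(m)}$ and write $O_\circ$ for the projection onto a hole at the last site.

\begin{Lemma}\label{sim}
Let $G$ be as in Lemma~\ref{graph}, and let $\lambda_0,\zeta\in(0,1)$ be rational and inverse polynomial in $n$. In time $poly(n)$ one can compute $m\ge n$, a basis state $\psi$ of energy variance $2$, and positive rationals $\Gamma,E,\Delta$ with $\Delta\ge1/poly(n)$ and $E,\Delta\le\zeta\Gamma$, such that the following holds. Let $P$ be the spectral projection of $H$ for $[0,\Gamma)$. There are $\lambda\in[\lambda_0/q,\lambda_0]$, $\gamma'\in[\gamma,1]$, and a linear map $\cW$ from the space on which $A_\lambda$ acts into the range of $P$, with
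\begin{itemize}
\item[(a)] $\|\cW^\dagger\cW-\one\|\le\zeta$ and $\|H\cW\|\le\zeta\Gamma$,
\item[(b)] $\|H\cW-\cW(E-\Delta A_\lambda)\|\le\zeta\Delta$,
\item[(c)] $\|P\psi-\sqrt{\gamma'}\,\cW|{*}\>\|\le\zeta$,
\item[(d)] $\|\cW^\dagger O_\circ\cW-(1-q^{-2})|{*}\>\<{*}|\,\|\le\zeta$.
\end{itemize}
\end{Lemma}

\noindent{\bf Proof of Theorem~\ref{main}:} Choose
\begin{equation}\label{par}
\lambda_0=\frac1{nC}\,,\qquad\rho=\lambda_0^2\,,\qquad\zeta=\frac{\rho}{n^2}\,,\qquad\delta=\rho\Delta\,,\qquad E'=\frac\Gamma2\,.
\end{equation}
For large $n$ we have $2^{-n}\le\zeta$ and $E+4\delta<\Gamma/4$. Put $\Psi:=\cW|{*}\>$ and $\hat A:=(E-H)/\Delta$. Then (b) reads $\|\hat A\cW-\cW A_\lambda\|\le\zeta$.

For a NO-instance, Lemma~\ref{graph} gives $\|\cW\chi-\Psi\|=O(1/n)$ and $\|\hat A\cW\chi\|=O(\zeta)$. The component of $\cW\chi$ with $|\hat A|>\rho$ has norm $O(\zeta/\rho)$. Up to a vector of norm $O(1/n)$, the energies of $\Psi$ therefore lie in $[E-\delta,E+\delta]$.

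For a YES-instance, we have $\|\chi\|\le q/(n\rho)$ and hence $\|\hat A\cW\chi-\Psi\|=O(1/n)$. The component of $\Psi$ with $|\hat A|\le4\rho$ has norm at most $4\rho\|\cW\chi\|+O(1/n)=O(1/n)$. By (a), the component with energy above $\Gamma/4$ has norm at most $4\zeta$. Up to a vector of norm $O(1/n)$, the energies of $\Psi$ therefore lie in $[0,E-4\delta]\cup[E+4\delta,\Gamma/4]$.

By (c), the spectral measure of $\psi$ gives weight $\gamma'+O(1/n)$ to the interval or intervals just named, and weight $1-\gamma'+O(1/n)$ to $[\Gamma,\|H\|]$. After enlargement by $\delta$ all these intervals are disjoint. The former produce the correct answer and the last produces no answer. By Definition~\ref{acc}, the correct answer has probability at least $(1-\epsilon)(\gamma-O(1/n))$. The correct answer and no answer together have probability at least $(1-\epsilon)(1-O(1/n))$.\hfill$\square$

\section{Construction of the initial state}\label{sec:state}

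This section proves Lemma~\ref{sim}. We fix three parameters in turn. The clock frequency is the integer
\[
\Omega:=\lceil4|\cP|\nu_{\max}/\zeta\rceil\,.
\]
Next comes a small rational $\theta$, which controls the nonlinearity. Last comes a much smaller rational square $\sigma$, which sets the energy scale. We write $O_n(\cdot)$ for bounds up to a factor polynomial in $n$ and independent of $\theta$ and $\sigma$. We write $O_{n,\theta}(\cdot)$ for bounds up to a factor polynomial in $n$, $1/\theta$, and $\log(1/\sigma)$. All smallness conditions below are met with $\theta$ and $\sigma$ inverse polynomial in $n$. For an operator $X$ we abbreviate $|X|^2:=X^\dagger X$.

\subsection{The motion of the holes}

The Hamiltonian (\ref{ham}) conserves the number $N$ of holes and the word $s_1\cdots s_L$ formed by the letters. We work in one such sector, so $m=N+L$. A basis state is then a list $\bl=(l_0,\dots,l_L)$, where $l_i$ counts the holes in {\it gap} $i$, between $s_i$ and $s_{i+1}$. Gaps $0$ and $L$ are the two ends of the chain.

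Let $\phi_i|\bl\>=|\bl-\be_i\>$ if $l_i>0$, and $\phi_i|\bl\>=0$ otherwise. Define
\[
z_i:=q^{s_1+\dots+s_i}\,,\qquad\pi_i:=z_i^2\,,\qquad c_i:=z_{i-1}z_i\,.
\]
We call $\pi_i$ the {\it weight} of gap $i$ and $c_i$ the {\it conductance} of letter $i$. The terms of $H$ that involve letter $i$ add up to $|q^{s_i/2}\phi_{i-1}-q^{-s_i/2}\phi_i|^2$. Hence
\begin{equation}\label{zrp}
H=\sum_{i=1}^Lc_i\,|\nabla_i|^2\,,\qquad\nabla_i:=\frac{\phi_{i-1}}{z_{i-1}}-\frac{\phi_i}{z_i}\,.
\end{equation}
The {\it mass} of a set of gaps is the sum of their weights. The {\it resistance} of a set of letters is the sum of their values $1/c_i$. To {\it triple} a letter $s$ means to replace it by $s,-s,s$. This adds one copy of each of the two adjacent weights and two copies of the conductance, and changes nothing else. It allows us to adjust masses and resistances in small steps.

\subsection{The oscillator chain to be simulated}

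Let $r:=|\cP|+|S|$ and $\omega_0:=1/(3r^2\Omega)$. We use the following $D:=3r+1$ distinct frequencies, all of which are multiples of $\omega_0$:
\begin{itemize}
\item the {\it data} frequencies $\nu_p$ for $p\in\cP$,
\item the {\it clock} frequencies $\Omega-s$ for $s\in S$,
\item the {\it auxiliary} frequencies $1/3$ and $\Omega+i\omega_0$ for $0<|i|\le r$.
\end{itemize}
Put $u_\omega:=\theta^2$ for $\omega\ne1/3$, and choose $u_{1/3}\ge\theta^2$ such that $\sum_\omega u_\omega^2=1$.

There is a unique real symmetric tridiagonal $D\times D$ matrix $J$ with negative entries next to the diagonal that has these eigenvalues and whose normalized eigenvectors have first components $u_\omega$ \cite{dBG}. Up to signs, its entries are the recurrence coefficients of the orthonormal polynomials for the measure with weight $u_\omega^2$ at $\omega$. So the $J_{jj}$ and $J_{j,j+1}^2$ are rational and can be computed exactly, by linear algebra, in time $poly(n,\log(1/\theta))$. We have $1/3\le J\le2\Omega$.

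Let $v_\omega$ denote the last components of the eigenvectors. The auxiliary frequencies near $\Omega$ serve only to ensure that
\begin{equation}\label{last}
v_\Omega^2\ge\frac1{4D}\,.
\end{equation}
To see this, put $\Theta_\omega:=\prod_{\omega'\ne\omega}|\omega-\omega'|$. The residues of the corner entry of the resolvent give $u_\omega|v_\omega|\Theta_\omega=\prod_j|J_{j,j+1}|$, which does not depend on $\omega$. We have $\Theta_\Omega\le(r\omega_0)^{2r}\Omega^r\le8^{-r}$. A frequency outside the cluster around $\Omega$ has distance at least $1/2$ from all others, so $\Theta_\omega\ge8^{-r}$. Inside the cluster,
\[
\frac{\Theta_{\Omega+i\omega_0}}{\Theta_\Omega}\ge\frac{(r+i)!\,(r-i)!}{(r!)^2}\,(1-r\omega_0)^r\ge\frac12\,.
\]
Thus $|v_\omega|\le2|v_\Omega|$ for all $\omega$, and (\ref{last}) follows from $\sum_\omega v_\omega^2=1$.

Since $J$ is positive definite and its entries next to the diagonal are negative, $J^{-1}$ has positive entries. Define
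\[
\xi_j:=\theta\,\frac{(J^{-1})_{j1}}{(J^{-1})_{11}}\ \ (1\le j\le D)\,,\qquad
g_0:=\frac{\theta^2}{(J^{-1})_{11}}\,,\qquad
g_j:=|J_{j,j+1}|\,\xi_j\xi_{j+1}\ \ (1\le j<D)\,.
\]
Then $\xi_1=\theta$ and $\xi_j=O_n(\theta)$ for $1\le j\le D$. By Cramer's rule, the $\xi_j^2$ and $g_j$ are rationals with polynomially many bits. Put $\xi_0:=1$ and $b_0:=\one$. For arbitrary operators $b_1,\dots,b_D$ we have
\begin{equation}\label{form}
\sum_{j=0}^{D-1}g_j\Big|\frac{b_j}{\xi_j}-\frac{b_{j+1}}{\xi_{j+1}}\Big|^2=\sum_{i,j=1}^DJ_{ij}\,(b_i-\xi_i)^\dagger(b_j-\xi_j)\,.
\end{equation}
Indeed, both sides are quadratic forms in the $b_j-\xi_j$. Their matrices agree off the diagonal, and both map $(\xi_1,\dots,\xi_D)$ to $(g_0/\theta,0,\dots,0)$. Comparing diagonal entries also shows that
\begin{equation}\label{gbound}
g_j\le2\Omega\,\min(\xi_j^2,\xi_{j+1}^2)\,.
\end{equation}

\subsection{Description of the word}

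The gaps are divided into {\it wells} $0,\dots,D+1$ and {\it barriers} $0,\dots,D$. Barrier $j$ lies between wells $j$ and $j+1$. Its two end gaps are counted as parts of these wells. Both have weight $\pi_j^*$, the largest integer power of $q^2$ not exceeding $\sqrt\sigma\min(\xi_j^2,\xi_{j+1}^2)$. We write $M_j$ for the mass of well $j$ and $R_j$ for the resistance of barrier $j$. The numbers $\xi_{D+1}$ and $g_D$ are defined in step 3, and well $1$ does not depend on them.

\begin{enumerate}
\item Well $0$ is a reservoir of holes. Its weights fall monotonically from $\pi_0=1$ to $\pi_0^*$.

\item For $1\le j\le D$, the weights of well $j$ rise from $\pi_{j-1}^*$ to a peak and fall to $\pi_j^*$. The peak is the largest power of $q^2$ not exceeding $\theta^8\xi_1^2$ if $j=1$, and not exceeding $\theta^{16}\xi_j^2$ if $j\ge2$. We keep tripling a letter at the peak as long as the mass stays at most $\xi_j^2$. For $j=1$ we then do the same with a letter whose conductance is of order $\theta^{16}\xi_1^2$. This gives $M_j=\xi_j^2(1+O(\theta^{16}))$. Well $1$ has of order $\theta^{-8}$ gaps at its peak, so
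\[
\kappa:=\sum_{i\in{\rm well}\ 1}(\pi_i/M_1)^2
\]
lies between two positive constant multiples of $\theta^8$.

\item Put
\begin{equation}\label{tau}
\Omega':=\Omega(1-2\kappa\theta^6)\,,\quad
g_D:=\Omega'\xi_{D+1}^2\,,\quad
\tau:=\Omega'\,\frac{\xi_{D+1}}{\xi_D}\,,\quad
\lambda:=\frac{\tau\,|v_\Omega|}{2\Omega\kappa\theta^7}\,.
\end{equation}
Here we choose $\xi_{D+1}>0$ such that $(1-q^{-2})\xi_{D+1}^2$ is a power of $q^2$ and $\lambda\in[\lambda_0/q,\lambda_0]$. By (\ref{last}) we have $\tau=O_n(\theta^{15})$. Hence $\xi_{D+1}\le\xi_D$, and (\ref{gbound}) holds for $j=D$ as well. The weights of well $D+1$ rise monotonically from $\pi_D^*$ to $\pi_L=(1-q^{-2})\xi_{D+1}^2$. Thus $M_{D+1}=\xi_{D+1}^2(1+O(\sqrt\sigma))$, and we take $\sqrt\sigma\le\theta^{16}$.

\item In barrier $j$ the weights fall from $\pi_j^*$ until the conductance first drops below $\theta^{-16}\sigma g_j$, and then rise back to $\pi_j^*$. By (\ref{gbound}), this threshold is below $\pi_j^*$ for small $\sigma$. We keep tripling a lowest letter as long as the resistance stays at most $1/(\sigma g_j)$. This gives $1/R_j=\sigma g_j(1+O(\theta^{16}))$.
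\end{enumerate}

Each well and each barrier needs $O(\theta^{-16})$ triplings. The lengths of the monotone stretches are logarithmic in ratios of rationals with polynomially many bits. So $L=O_{n,\theta}(1)$, and the word can be computed in polynomial time. Let $N_1:=2w+22$ and $N:=N_1+\lceil1/\theta\rceil$. The initial state is
\begin{equation}\label{psi}
\psi:=|\underbrace{\circ\cdots\circ}_{N-1}\,s_1\cdots s_L\,{\circ}\>\,.
\end{equation}
Exactly two moves are possible in $\psi$, each with amplitude $-1$. Its energy variance is therefore $2$.

\subsection{The low-energy subspace}

We first bound the spectral gap around a single well. The coupling in the proof follows the method of Kijima and Matsui for closed queueing networks \cite{KM}.

\begin{Lemma}\label{gap}
Consider $d\ge2$ consecutive gaps such that the conductances between them first weakly increase and then weakly decrease. Restrict the sum (\ref{zrp}) to the letters between these gaps. For each number $k\le N$ of holes in these gaps, the resulting operator has a one-dimensional kernel and no other eigenvalue below $1/(qN^2d^3)$.
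\end{Lemma}

\noindent{\bf Proof:} Write a vector as $\sum_\bl z^\bl F(\bl)|\bl\>$, where $z^\bl=\prod_iz_i^{l_i}$. Its squared norm is $\|F\|^2=\sum_\bl\pi^\bl|F(\bl)|^2$, and its energy is
\[
{\cal E}(F)=\sum_{|\bl|=k-1}\pi^\bl\sum_ic_i\,|F(\bl+\be_{i-1})-F(\bl+\be_i)|^2\,.
\]
Constants have zero energy. We must show $\|F\|^2\le qN^2d^3\,{\cal E}(F)$ for $F$ orthogonal to them.

For two gaps $u<v$, let $Q_{uv}$ average a function over all redistributions of the holes between $u$ and $v$, with weights $\pi^\bl$. This is an orthogonal projection. The mean of the $Q_{uv}$ is the Markov chain that resamples a random pair of gaps.

We couple one step of this chain from $\bl+\be_i$ and from $\bl+\be_j$. If the pair is $\{i,j\}$, the results can be made equal. If it contains neither $i$ nor $j$, we make the same update in both. Otherwise, the new occupations of $u$ are geometric variables $X$ and $X'$ with the same ratio, truncated to $\{0,\dots,M\}$ and $\{0,\dots,M+1\}$. Conditioning $X'$ on $X'\le M$ gives the law of $X$, and conditioning on $X'\ge1$ gives that of $X+1$. The quantile coupling therefore has $X'\in\{X,X+1\}$. So the results again differ by the relocation of one hole.

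It follows that the chain contracts Lipschitz constants, for the distance $\frac12\|\bl-\bl'\|_1$, by the factor $1-1/\binom d2$. This factor then bounds the eigenvalue of every nonconstant eigenfunction, and so
\[
\|F\|^2\le\sum_{u<v}\|F-Q_{uv}F\|^2\,.
\]
Each set over which $Q_{uv}$ averages is a path with at most $N$ edges, along which $\pi^\bl$ is monotone. Comparing $F$ with its value at the heavier end and using the Cauchy--Schwarz inequality gives
\[
\|F-Q_{uv}F\|^2\le N^2\min(\pi_u,\pi_v)\sum_{|\bl|=k-1}\pi^\bl\,|F(\bl+\be_u)-F(\bl+\be_v)|^2\,.
\]
For $u<i\le v$ the hypothesis gives $c_i\ge\min(c_{u+1},c_v)\ge\min(\pi_u,\pi_v)/q$. Telescoping from $u$ to $v$ thus bounds the right-hand side by $qN^2d\,{\cal E}(F)$. Summing over the pairs completes the proof.\hfill$\square$

\medskip
At low energy, only the numbers $\bk=(k_0,\dots,k_{D+1})$ of holes in the wells will matter. Let $\cK$ be the space with orthonormal basis $|\bk\>$, $|\bk|=N$. Let $Z_j(k)$ be the sum of $\pi^\bl$ over all ways to put $k$ holes into well $j$. Define
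\[
B_j|\bk\>:=\sqrt{\frac{Z_j(k_j-1)}{Z_j(k_j)}}\;|\bk-\be_j\>\,,\qquad
K:=\sum_{j=0}^D\frac1{\sigma R_j}\,|B_j-B_{j+1}|^2\,,
\]
where $Z_j(-1)=0$. For every gap $i$ in well $j$ we have $Z_j(k)\ge\pi_iZ_j(k-1)$. Taking the heaviest gap gives
\begin{equation}\label{Bbound}
\|B_j\|=O(\theta^{-8}/\xi_j)\,.
\end{equation}

\begin{Lemma}\label{low}
Let $\Gamma:=1/(qm^5)$, and let $P$ be the spectral projection of $H$ for $[0,\Gamma)$ in the sector of $\psi$. There is a linear map $W$ on $\cK$ such that $\tilde W:=PW$ maps $\cK$ onto the range of $P$, and
\begin{gather*}
\tilde W^\dagger\tilde W=\one+O_{n,\theta}(\sigma^{1/2})\,,\qquad
\|W-\tilde W\|+\|HW\|=O_{n,\theta}(\sigma^{3/4})\,,\\
H\tilde W=\sigma\tilde WK+O_{n,\theta}(\sigma^{3/2})\,.
\end{gather*}
\end{Lemma}

\noindent{\bf Proof:} Let $f_j$ be the function on gaps that equals $1$ on well $j$ and $0$ on the other wells, and that interpolates linearly in the accumulated resistance across each barrier. Using formal variables $y_j$, define vectors $\Phi_\bk$ by
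\[
\sum_\bk y^\bk\,\Phi_\bk=\sum_\bl\prod_i\Big(z_i\sum_jf_j(i)\,y_j\Big)^{l_i}|\bl\>\,.
\]
Put $W|\bk\>:=\Phi_\bk/\prod_j\sqrt{Z_j(k_j)}$ for all $|\bk|\le N$. The operator $\phi_i$ multiplies the generating function by $z_i\sum_jf_j(i)y_j$. This gives the exact identity
\begin{equation}\label{inter}
\phi_iW=z_i\,W\sum_jf_j(i)B_j\,.
\end{equation}

The components of the $W|\bk\>$ without holes inside barriers are orthonormal. The projection onto the remaining configurations is at most $\sum_i\phi_i^\dagger\phi_i$, summed over the interior gaps of the barriers. In barrier $j$ we have $\pi_i\le\pi_j^*$. So (\ref{Bbound}) and (\ref{inter}) give $0\le W^\dagger W-\one\le\|W\|^2\,O_{n,\theta}(\sqrt\sigma)$. For small $\sigma$ this implies
\begin{equation}\label{gram}
W^\dagger W=\one+O_{n,\theta}(\sqrt\sigma)\,.
\end{equation}

By (\ref{inter}), we have $\nabla_iW=0$ for letters inside wells, and $c_i\nabla_iW=R_j^{-1}W(B_j-B_{j+1})$ for letters in barrier $j$. Using (\ref{gbound}), (\ref{Bbound}), and (\ref{gram}), we obtain
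\[
W^\dagger HW=\sum_jR_j^{-1}\,|W(B_j-B_{j+1})|^2=\sigma K+O_{n,\theta}(\sigma^{3/2})\,,\qquad\|K\|=O_{n,\theta}(1)\,.
\]
In $HW$ the sum of the $\nabla_i^\dagger$ over a barrier telescopes. If $i_j<i_j'$ are the end gaps of barrier $j$, then
\[
HW=\sum_j\frac{\phi_{i_j}^\dagger-\phi_{i_j'}^\dagger}{R_j\sqrt{\pi_j^*}}\;W(B_j-B_{j+1})=O_{n,\theta}(\sigma^{3/4})\,.
\]
Now $\|(\one-P)W\|\le\|HW\|/\Gamma$ and $\|W^\dagger H(\one-P)W\|\le\|HW\|^2/\Gamma$. So the estimates for $W^\dagger W$ and $W^\dagger HW$ also hold with $\tilde W$ in place of $W$. In particular, $\tilde W$ is injective.

Delete from (\ref{zrp}) the term of one lowest letter in each barrier. This can only lower $H$, and it leaves $D+2$ independent segments to which Lemma~\ref{gap} applies. The lowered operator has exactly $\dim\cK$ eigenvalues below $\Gamma$. By the min-max principle, $P$ has rank at most $\dim\cK$, so $\tilde W$ is onto. Consequently
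\begin{equation}\label{proj}
P=\tilde W(\tilde W^\dagger\tilde W)^{-1}\tilde W^\dagger\,.
\end{equation}
Inserting this into $H\tilde W=PH\tilde W$ gives the last assertion.\hfill$\square$

\subsection{Resonant transitions}

It remains to find $A_\lambda$ inside $K$. We drop the coordinate $k_0$, which is determined by the others, and regard $\cK$ as a subspace of the Fock space of wells $1,\dots,D+1$. The vectors to which we apply $K$, and their images, have at most $N_1$ particles in these wells. All estimates refer to such vectors. Let $a_1,\dots,a_D$ be the usual bosonic annihilation operators.

\medskip\noindent{\it The wells as oscillators.}
Let $b_j:=\sqrt{M_j}\,B_j$ for $j\ge1$. The operator $b:=b_{D+1}$ has norm $O(1)$ and maps the one-particle state of its well to the empty state.

For $1\le j\le D$ we use the cycle formula for complete symmetric polynomials:
\[
\frac{k!\,Z_j(k)}{M_j^k}=\sum_{\text{permutations of }k}\ \ \prod_{\text{cycles }c}\ \ \sum_{i\in{\rm well}\ j}(\pi_i/M_j)^{|c|}\,.
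\]
There are at most $k^{2t}$ permutations with $k-t$ cycles, and each contributes at most $(\max_i\pi_i/M_j)^t$. The sum is therefore $1+\binom k2\kappa+O_n(\theta^{16})$ for $j=1$, and $1+O_n(\theta^{16})$ for $2\le j\le D$. Taking ratios of consecutive values gives
\[
b_1=a_1-\frac\kappa2\,a_1^\dagger a_1^2+O_n(\theta^{16})\,,\qquad b_j=a_j+O_n(\theta^{16})\quad(2\le j\le D)\,.
\]

In the reservoir, $Z_0(k)-Z_0(k-1)$ is the contribution of the configurations with gap $0$ empty. Shifting these one gap to the left shows that it is at most $q^{-2k}Z_0(k)$. Since $k_0\ge1/\theta$, we may replace $B_0$ by $\one$ with an error $O(\theta^{16})$.

Now expand $K$ in the $b_j$. By (\ref{gbound}) all coefficients are $O_n(1)$, so the relative errors of the masses and resistances contribute $O_n(\theta^{16})$. Barriers $0,\dots,D-1$ give the form (\ref{form}). Barrier $D$ gives $\Omega'|b-(\tau/\Omega')b_D|^2$. Thus $K=K'+O_n(\theta^{16})$, where, in vector notation,
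\[
K':=(a-\xi)^\dagger J(a-\xi)-\frac\kappa2\Big[\big(J(a-\xi)\big)_1^\dagger\,a_1^\dagger a_1^2+\hc\Big]+\Omega'b^\dagger b-\tau(b^\dagger a_D+\hc)\,.
\]

\medskip\noindent{\it Removing the displacement.}
Let $X:=\sum_{j=1}^D\xi_j(a_j^\dagger-a_j)$ and $\cD:=\sum_{t=0}^{15}X^t/t!$. We have $X=O_n(\theta)$ and $[a_j,X]=[a_j^\dagger,X]=\xi_j$. Hence $a_j\cD=\cD(a_j+\xi_j)+O_n(\theta^{16})$, and likewise for $a_j^\dagger$.

Let $\hat a_\omega$ be the normal modes of $J$, so that
\[
a_1=\sum_\omega u_\omega\hat a_\omega\,,\qquad
a_D=\sum_\omega v_\omega\hat a_\omega\,,\qquad
Y:=(Ja)_1=\sum_\omega\omega\,u_\omega\hat a_\omega\,.
\]
Since $\xi_1=\theta$ and $\tau\xi_D=O_n(\theta^{16})$, we obtain $K'\cD=\cD(K_0+V)+O_n(\theta^{16})$ with
\begin{align*}
K_0:={}&\sum_\omega\omega\,\hat a_\omega^\dagger\hat a_\omega+\Omega\,b^\dagger b\,,\\
V:={}&-\frac\kappa2\Big[Y^\dagger a_1^\dagger a_1^2+\theta\,Y^\dagger(2a_1^\dagger a_1+a_1^2)+\theta^2\,Y^\dagger(a_1^\dagger+2a_1)+\theta^3\,Y^\dagger+\hc\Big]\\
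&+(\Omega'-\Omega)\,b^\dagger b-\tau(b^\dagger a_D+\hc)\,.
\end{align*}

\medskip\noindent{\it The resonant part.}
We embed the graph by an isometry $\iota$. The vertex $*$ goes to the state with one particle in well $D+1$ and none in wells $1,\dots,D$. A vertex $\mu$ of $G$ goes to ${\rm sign}(v_\Omega)$ times the state with one quantum of each frequency $\nu_p$, $p\in\mu$, and one of the clock frequency $\Omega-\nu(\mu)$. Then $K_0\iota=\Omega\iota$.

The range of $V\iota$ is spanned by states with at most one particle in well $D+1$. Their $K_0$-energies are multiples of $\omega_0$. Let $Q$ project onto the $K_0$-energy $\Omega$. We compute $QV\iota$ term by term.

Each term of $V$ is normally ordered and creates at most two quanta. If one of them is auxiliary, their total frequency is not an integer or exceeds $\Omega$. The quanta that can be annihilated have integer frequencies with sum at most $\Omega$. So no auxiliary frequency occurs in $QV\iota$, and every factor $u_\omega$ in it equals $\theta^2$.

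\begin{enumerate}
\item The quartic terms contribute $O_n(\kappa\theta^8)=O_n(\theta^{16})$.

\item A resonant cubic term splits a frequency $\omega$ into $\omega'+\omega''$, or does the reverse. By Lemma~\ref{graph} and $\Omega>3\nu_{\max}$, the frequency $\omega$ and one of its parts are clock frequencies, and the other part is a data frequency. These transitions are exactly the edges of $G$. The vertices of $G$ have no repetitions, so no bosonic factors arise. The coefficient of $\hat a_\omega^\dagger\hat a_{\omega'}\hat a_{\omega''}$ comes from $Y^\dagger a_1^2+2a_1^\dagger a_1Y$ and equals
\[
-\frac\kappa2\,\theta\cdot\theta^6\,\big(2\omega+2(\omega'+\omega'')\big)=-2\kappa\theta^7\omega\,.
\]

\item Among the quadratic and linear terms in the square bracket, only $2Y^\dagger a_1+\hc$ has a resonant part. It contributes $-2\kappa\theta^6\sum_\omega\omega\,\hat a_\omega^\dagger\hat a_\omega$. By (\ref{tau}), this equals $\Omega'-\Omega$ on the vertices of $G$, and it vanishes on $*$. The term $(\Omega'-\Omega)b^\dagger b$ gives the same shift to $*$.

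\item The last term is resonant only for the mode of frequency $\Omega$. It joins $*$ and $\emptyset$ with amplitude $-\tau|v_\Omega|=-2\Omega\kappa\theta^7\lambda$.
\end{enumerate}
Altogether,
\begin{equation}\label{res}
QV\iota=\iota\,\big(\Omega'-\Omega-2\Omega\kappa\theta^7A'\big)+O_n(\theta^{16})\,.
\end{equation}
Here $A'$ is obtained from $A_\lambda$ by giving the edge from $\mu$ to $\mu\cup\{p\}$ the weight $1-\nu(\mu)/\Omega$. The degrees in $G$ are at most $|\cP|$, so $\|A'-A_\lambda\|\le|\cP|\nu_{\max}/\Omega\le\zeta/4$.

\medskip\noindent{\it The nonresonant part.}
Put $\iota':=\iota-(K_0-\Omega)^{-1}(\one-Q)V\iota$. We have $V=O_n(\theta^8)$, and all denominators are at least $\omega_0$ in modulus. Hence $\iota'-\iota=O_n(\theta^8)$, and
\[
(K_0-\Omega+V)\,\iota'=QV\iota+V(\iota'-\iota)=QV\iota+O_n(\theta^{16})\,.
\]
The range of $\cD\iota'$ has at most $(2w+4)+2+15=N_1-1$ particles outside the reservoir, and $K$ adds at most one. So all the estimates above apply, and (\ref{res}) gives
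\begin{equation}\label{final}
K\,\cD\iota'=\cD\iota'\,\big(\Omega'-2\Omega\kappa\theta^7A'\big)+O_n(\theta^{16})\,,\qquad\cD\iota'=\iota+O_n(\theta)\,.
\end{equation}

\medskip\noindent{\bf Proof of Lemma~\ref{sim}:} Take $\psi$ from (\ref{psi}) and $\Gamma$ from Lemma~\ref{low}, and put
\[
\cW:=\tilde W\cD\iota'\,,\qquad E:=\sigma\Omega'\,,\qquad\Delta:=2\sigma\Omega\kappa\theta^7\,.
\]
Note that $\Delta$ is of order $\sigma\Omega\theta^{15}$. Call a quantity {\it small} if it is $O_n(\theta)+O_{n,\theta}(\sqrt\sigma)$. By choosing first $\theta$ and then $\sigma$, both inverse polynomial in $n$, we make each of the finitely many small quantities below less than $\zeta/2$.

The ratios $E/\Gamma$ and $\Delta/\Gamma$ are small. By Lemma~\ref{low} and (\ref{final}), so are $\|\cW^\dagger\cW-\one\|$, $\|H\cW\|/\Gamma$, and $\|H\cW-\cW(E-\Delta A')\|/\Delta$. Together with $\|A'-A_\lambda\|\le\zeta/4$, this proves (a) and (b).

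The holes of $\psi$ lie in gaps $0$ and $L$. The definition of $W$ therefore gives
\[
W^\dagger\psi=\sqrt{\gamma'}\;\iota|{*}\>\,,\qquad\gamma':=\frac{\pi_L}{M_{D+1}}\cdot\frac1{Z_0(N-1)}\le1\,.
\]
We have $\pi_L/M_{D+1}\ge1-q^{-2}$. Summing freely over the occupations of gaps $1,2,\dots$ gives $Z_0(N-1)\le\prod_{i\ge1}(1-q^{-2i})^{-1}$. Hence $\gamma'\ge\gamma$, and (c) follows from (\ref{proj}), Lemma~\ref{low}, and (\ref{final}).

Finally, $O_\circ=\phi_L^\dagger\phi_L$. By (\ref{inter}) and (\ref{gram}), $W^\dagger O_\circ W$ differs from $(1-q^{-2})\,b^\dagger b$ by a small operator. Since $\iota^\dagger b^\dagger b\,\iota=|{*}\>\<{*}|$, this proves (d).\hfill$\square$

\section{Time evolution, and the case of qubits}

The same initial state turns (\ref{ham}) into a Hamiltonian quantum cellular automaton in the sense of \cite{NW}.

\begin{Theorem}\label{dyn}
Fix a rational $q\ge15$ and a problem in PromiseBQP. From an instance one can compute in polynomial time a basis state $\psi$ and a polynomially bounded time $t_{\max}$ with the following property. Let $\psi$ evolve under $H^{(m)}$ for a uniformly random time in $[0,t_{\max}]$, and then measure the last site. A hole is found with probability at least $0.9$ for a NO-instance, and at most $0.6$ for a YES-instance.
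\end{Theorem}

\noindent{\bf Proof:} Use the parameters (\ref{par}) and $t_{\max}:=n/\delta$. Integrating (b) gives
\[
\|e^{-iHt}\cW-\cW e^{-i(E-\Delta A_\lambda)t}\|\le\zeta\Delta t\le1/n\,.
\]
By (d), the initial vector $\Psi=\cW|{*}\>$ thus yields a hole with probability
\[
(1-q^{-2})\,|\<{*}|e^{i\Delta A_\lambda t}|{*}\>|^2+O(1/n)\,.
\]
For a NO-instance, Lemma~\ref{graph} shows that the squared amplitude is $1-O(1/n)$ for all $t\le t_{\max}$.

Since the graph is bipartite, the amplitude equals $\<{*}|\cos(\Delta A_\lambda t)|{*}\>$. Its square is at most $\<{*}|\cos^2(\Delta A_\lambda t)|{*}\>$. For a YES-instance, the component of $|{*}\>$ with $|A_\lambda|\le\rho$ has norm at most $\rho\|\chi\|+2^{-n}/\lambda=O(1/n)$. On the rest of the spectrum, the time average of the squared cosine is at most $1/2+1/(4n)$.

By (c), the trace distance between $\psi$ and the normalized $\Psi$ is at most $\sqrt{1-\gamma+O(1/n)}$. Since $1-\gamma\le1/112$, this is below $0.095$ for large $n$. The claim follows from $1-1/225-0.095>0.9$ and $0.5+0.095<0.6$.\hfill$\square$

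\medskip
The energy variance of a basis state is the sum of the squared amplitudes of the moves possible in it. It is bounded whenever the computation starts from a bounded number of active places, as in \cite{JWZ} and in (\ref{psi}). On qubits, such states carry too little information.

\begin{Proposition}\label{qubits}
Suppose that Theorem~\ref{main} holds with some fixed two-qubit interaction $h$ in place of (\ref{ham}), with some constant $\gamma>0$, and with basis states of bounded energy variance. Then every problem in PromiseBQP has classical circuits of polynomial size.
\end{Proposition}

\noindent{\bf Proof:} Put $f(l,r):=\<l1|h|l0\>+\<1r|h|0r\>$, $g(0):=\<11|h|00\>$, and $g(1):=\<10|h|01\>$. The variance of $|s_1\cdots s_m\>$ is at least
\[
\sum_{i=2}^{m-1}|f(s_{i-1},s_{i+1})|^2+\sum_{i=1}^{m-1}|g(s_i\oplus s_{i+1})|^2\,.
\]
So only $O(1)$ of these terms are nonzero.

If $g$ is not identically zero, all but $O(1)$ parities $s_i\oplus s_{i+1}$ are prescribed. This leaves $poly(m)$ strings. If $f$ is not identically zero, it has at most two zeros, because $f(0,0)+f(1,1)=f(0,1)+f(1,0)$. Two permitted pairs of consecutive bits admit at most two words of each length. We apply this to the even and to the odd sites, between the $O(1)$ exceptions, and again obtain $poly(m)$ strings. If both $f$ and $g$ vanish, all interior bits are conserved. The spectral measure then depends only on $s_1,s_2,s_{m-1},s_m$ and on how often each pair of adjacent bits occurs.

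In every case the states fall into $poly(m)$ easily recognized classes, each with a single spectral measure. Rounding the exact energy to a sufficiently fine inverse polynomial grid is a measurement with error $\delta$ and reliability $1$. Its outcome distributions, for all classes and all relevant $m$, can be stored to sufficient precision in a table of polynomial size. A classical circuit computes $\psi,E,E',\delta$, looks up the distribution, and returns the more likely of the two answers.\hfill$\square$

\section{Conclusions}

Measuring the energy of a basis state to inverse polynomial accuracy is as hard as quantum computation already for a translation invariant chain of qutrits. The interaction contains no gates and no clock. It only lets two species hop with opposite bias, and the whole computer is encoded in their order. The same interaction gives a universal Hamiltonian automaton with three states per cell.

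Two questions remain. Proposition~\ref{qubits} does not exclude a qubit construction with initial states of unbounded variance. We also do not know whether the probability of an inconclusive outcome can be made to tend to zero for one fixed qutrit interaction.

\end{document}
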